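\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\softO}{\widetilde O}

\title{Odd-Permutation Sums in Characteristic Two:\\
A Short Proof of the Matrix Multiplication Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be the part of the permanent that comes from odd permutations.
Chen, Cui, Li, Miao, and Wang~\cite{CCL+26} proved that, in characteristic
two, $\Phi$ and its gradient can be computed at any $n\times n$ matrix with
$O(n^\omega)$ field operations, for every admissible matrix multiplication
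exponent $2<\omega\le3$. We give a short proof of this theorem. The value
comes from a single recursion on halves of the matrix, the gradient comes
from a double count, and one formula covers matrices of every rank.

We also show that their bounds for shortest even directed cycles can be
reached without evaluating $\Phi$ or any determinant.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In characteristic two, the determinant gives every permutation the same
coefficient. It therefore offers no direct way to compute the
odd-permutation sum
\[
  \Phi(A)=\sum_{\substack{\pi\in S_n\\ \pi\text{ odd}}}
          \prod_{i=1}^n A_{i,\pi(i)}.
\]
Bj\"orklund, Husfeldt, and Kaski~\cite{BHK22} evaluated this polynomial by
passing to a ring of characteristic four, and used it to find shortest even
directed cycles in randomized polynomial time. Chen, Cui, Li, Miao, and
Wang~\cite{CCL+26} then reduced the cost of the value and the whole gradient
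to that of matrix multiplication. Our purpose is to give a simpler proof of
their main theorem.

\begin{theorem}[{\cite[Theorem~1.1]{CCL+26}}]
\label{thm:main}
Let $\F$ be any field of characteristic two, and fix $2<\omega\le3$ such
that $n\times n$ matrices over $\F$ can be multiplied in $O(n^\omega)$ field
operations. There is a deterministic algorithm that, given any
$A\in\F^{n\times n}$, uses $O(n^\omega)$ field operations and returns
$\Phi(A)$ together with the matrix $G(A)$ defined by
\[
  G(A)_{j,i}=\frac{\partial\Phi}{\partial A_{i,j}}(A).
\]
\end{theorem}

The only algorithmic tools we import for this proof are fast matrix
multiplication and fast Gaussian elimination.

In~\cite{CCL+26}, the evaluator is run over truncated power series to obtain
two bounds for cycle problems. We recover both from the gradient formula
alone.

\begin{theorem}[{\cite[Theorems~1.2 and~1.3]{CCL+26}}]
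\label{thm:cycles}
Let $D$ be a directed graph on $n$ vertices that has an even cycle, and let
$\ell$ be the least length of such a cycle. With probability $1-O(n^{-3})$,
a randomized algorithm finds
\begin{enumerate}
\item[(a)] $\ell$ and all arcs that lie on cycles of length $\ell$, in time
  $\softO(n^\omega\ell)$;
\item[(b)] a cycle of length $\ell$, in time
  $\softO(n^\omega\ell+n^2\ell^2)$.
\end{enumerate}
\end{theorem}

\subsection{Technical Overview}

\paragraph{The value.}
As in~\cite{CCL+26}, counting inversions gives
$\Phi(A)=\det A\cdot H(A,A^{-1})$ for an explicit quartic polynomial $H$.
We allow the arguments of $H$ to be unrelated rectangular matrices. Cutting
the rows of $A$ in half then leaves two smaller values of $H$ and a cross
term that costs two matrix products. Since $H$ is invariant under
transposition, the same identity also cuts the columns. The cost therefore
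satisfies $T(n)\le4T(n/2)+O(n^\omega)$.

\paragraph{The gradient.}
We repeat one row and one column of $A$ and compute $\Phi$ of the enlarged
matrix in two ways. Comparing the answers gives an entry of $A\,G(A)\,A$.

\paragraph{Arbitrary rank.}
We replace the zeros on the diagonal of the rank normal form of $A$ by an
indeterminate $z$. Whatever the rank, the new matrix is affine in $z$, its
inverse is affine in $z^{-1}$, and its determinant is a monomial. The
formulas for invertible matrices thus apply with constant overhead, and we
read off one coefficient.

\paragraph{Cycles.}
The gradient formula has just one term that involves $\Phi(A)$. In the graph
application, this term vanishes to higher order than the coefficient we
need, so it can be dropped. What remains is determined by $A$ and $A^{-1}$,
up to a unit that does not affect that coefficient.

\subsection{Related Work}

\paragraph{The original proof.}
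Table~\ref{tab:comparison} lists the steps of~\cite{CCL+26} that we replace.
Several ideas from that paper remain. Lemma~\ref{lem:inversions} and its
proof by inversions are theirs, as is the idea of handling the order
constraints by dyadic splitting. The formula in Lemma~\ref{lem:gradient} is
their Proposition~4.2, which we prove differently. Reading the arcs from the
gradient, and growing a cycle with rank-one updates, are also their ideas.
We assume none of their results.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\linewidth}{@{}l
  >{\raggedright\arraybackslash}X
  >{\raggedright\arraybackslash}p{0.29\linewidth}@{}}
\toprule
Step & In~\cite{CCL+26} & Here\\
\midrule
Value & Two separate sums, prefix sums, two interval trees, rectangular
  block traces, and a sum over pairs of depths
  & One halving identity\\
Gradient & A proportional-row lemma, recovery of each column in the row
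  basis, and a diagonal correction
  & One double count\\
Singular inputs & Vanishing statements for large corank, and up to eight
  bordered matrices summed over a Boolean cube
  & One substitution, with no cases\\
Cycles & The evaluator over truncated rings, and two bordered matrices with
  their inverses, determinants, and $\Phi$-values
  & One matrix and its inverse\\
\bottomrule
\end{tabularx}
\caption{The ingredients of the two proofs. The first three rows concern
Theorem~\ref{thm:main}.}
\label{tab:comparison}
\end{table}

\paragraph{Other sources.}
Pairing permutations across equal rows goes back to Valiant's algorithm for
permanents modulo powers of two~\cite{Val79}. Alternating row and column
cuts is the pattern of Bentley's $k$-d trees~\cite{Ben75}. Perturbing a
singular matrix by an indeterminate is a classical device; the choice made
here keeps all degrees bounded. The encoding of even cycles by $\Phi$ is due
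to~\cite{BHK22}, building on Vazirani and Yannakakis~\cite{VY89}.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and states the standard facts we
use. Section~\ref{sec:value} gives the recursion, and
Section~\ref{sec:gradient} completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:cycles} proves Theorem~\ref{thm:cycles} and does not depend
on Section~\ref{sec:value}.

\section{Preliminaries}
\label{sec:prelim}

Every field below has characteristic two. We write $[n]=\{1,\ldots,n\}$,
denote a row and a column of $A$ by $A_{i,*}$ and $A_{*,j}$, and let
$[z^a]f$ be the coefficient of $z^a$ in $f$.

\paragraph{Minors.}
Let $A$ be invertible, with $B=A^{-1}$ and $\Delta=\det A$. As there are no
signs, Cramer's rule and Jacobi's identity read
\begin{align}
  \sum_{\pi:\ \pi(i)=k}\ \prod_{h\ne i}A_{h,\pi(h)}
    &=\Delta B_{k,i},\label{eq:cramer}\\
  \sum_{\pi:\ \pi(i)=k,\ \pi(j)=l}\ \prod_{h\ne i,j}A_{h,\pi(h)}
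    &=\Delta(B_{k,i}B_{l,j}+B_{k,j}B_{l,i})
    \qquad(i\ne j,\ k\ne l).\label{eq:jacobi}
\end{align}
Indeed, each left side is the determinant of $A$ with one or two rows
replaced by unit vectors. Multiplying that matrix on the right by $B$ gives
the identity matrix with row $i$ replaced by $B_{k,*}$ and, in the second
case, row $j$ replaced by $B_{l,*}$.

\paragraph{Gaussian elimination.}
Determinants and inverses over $\F$ cost $O(n^\omega)$ field
operations~\cite{BH74}. Within the same bound, one can deterministically
find the rank $r$ of $A\in\F^{n\times n}$ and invertible
$P,Q\in\F^{n\times n}$ such that
\begin{equation}
  A=P\begin{pmatrix}I_r&0\\0&0\end{pmatrix}Q.
  \label{eq:normal-form}
\end{equation}
This is a regrouping of the LQUP decomposition~\cite{IMH82}; see
also~\cite{JPS13}. In that decomposition all factors except $U$ are
invertible, and $U$ is an invertible triangular matrix with its last $n-r$
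rows set to zero.

\paragraph{Bounded exponents.}
We store a matrix over $\F[z,z^{-1}]$ as $\sum_a z^aM_a$, with each $M_a$
over $\F$. If the exponents $a$ lie in a fixed finite range, adding or
multiplying two entries costs $O(1)$ operations in $\F$, and a matrix
product costs $O(1)$ matrix products over $\F$.

\section{Evaluating the Odd-Permutation Sum by Halving}
\label{sec:value}

For any $s\times t$ matrix $A$ and any $t\times s$ matrix $B$, define
\begin{equation}
  H(A,B)=\sum_{i<j}\sum_{k>l}
     A_{i,k}A_{j,l}\,(B_{k,i}B_{l,j}+B_{k,j}B_{l,i}),
  \label{eq:H}
\end{equation}
where $i,j\in[s]$ and $k,l\in[t]$.

\begin{lemma}
\label{lem:inversions}
If $A$ is an invertible matrix over a field of characteristic two, then
$\Phi(A)=\det A\cdot H(A,A^{-1})$.
\end{lemma}

\begin{proof}
By~\eqref{eq:jacobi}, $\det A$ times the term of~\eqref{eq:H} indexed by
$i,j,k,l$ is the sum of the monomials of all permutations with $\pi(i)=k$
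and $\pi(j)=l$. Summing over $i<j$ and $k>l$ counts each permutation once
for each of its inversions. In characteristic two, exactly the odd
permutations survive.
\end{proof}

We state the cost of $H$ for Laurent polynomial entries, since this is the
form that will handle every rank.

\begin{lemma}
\label{lem:halving}
Let $A,B$ be $n\times n$ matrices with entries in $\F z^{-1}+\F+\F z$.
Then $O(n^\omega)$ operations in $\F$ suffice to compute $H(A,B)$.
\end{lemma}

\begin{proof}
We use two properties of $H$, both valid for rectangular arguments. First,
\begin{equation}
  H(A,B)=H(A^\top,B^\top).
  \label{eq:transpose}
\end{equation}
This holds because~\eqref{eq:H} has one term for each unordered pair of
positions $\{(i,k),(j,l)\}$ with $(i-j)(k-l)<0$, and transposition preserves
both this condition and the term.

Second, cut $A$ into top and bottom blocks $A_1,A_2$, and cut $B$ at the
same index into left and right blocks $B_1,B_2$. With $M=B_1A_1$ and
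$N=B_2A_2$,
\begin{equation}
  H(A,B)=H(A_1,B_1)+H(A_2,B_2)
         +\sum_{k>l}(M_{k,k}N_{l,l}+M_{l,k}N_{k,l}).
  \label{eq:halving}
\end{equation}
Here the first two summands collect the terms with $i$ and $j$ in the same
block. In every other term, $i$ is in the top block and $j$ is in the bottom
block. Write such a term as
\[
  (B_{k,i}A_{i,k})(B_{l,j}A_{j,l})+(B_{l,i}A_{i,k})(B_{k,j}A_{j,l}).
\]
Summing independently over $i$ and $j$ gives the last sum
in~\eqref{eq:halving}.

For the algorithm, pad $A$ and $B$ with zeros until their order $n$ is the
next power of two. This does not change $H$. If $n=1$, then $H=0$.
Otherwise, halve the rows by~\eqref{eq:halving}, transpose both resulting
pairs by~\eqref{eq:transpose}, and halve the rows of each. This leaves four
square instances of order $n/2$. The three cross terms require six products
of matrices with at most $n$ rows and columns, and $O(n^2)$ further
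operations on entries.

Every recursive input consists of entries of the padded $A$ and $B$, so all
exponents of $z$ that arise lie in $[-4,4]$. The number of operations in
$\F$ thus satisfies
\[
  T(n)\le4T(n/2)+O(n^\omega).
\]
Since $\omega>2$, this gives $T(n)=O(n^\omega)$.
\end{proof}

\section{The Gradient and Matrices of Arbitrary Rank}
\label{sec:gradient}

We first express the gradient at an invertible matrix through its inverse.
A single substitution then gives the value and the gradient at all matrices.

\subsection{Repeating a Row and a Column}

For an invertible matrix $A$ with inverse $B$, put
\begin{equation}
  \Gamma(A)=B+BCB,\qquad\text{where}\quad C_{p,j}=A_{p,j}^2B_{j,p}.
  \label{eq:Gamma}
\end{equation}

\begin{lemma}
\label{lem:gradient}
If $A$ is an invertible matrix over a field of characteristic two, with
inverse $B$ and determinant $\Delta$, then
\[
  G(A)=\Phi(A)\,B+\Delta\,\Gamma(A).
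\]
\end{lemma}

\begin{proof}
Fix $p,j\in[n]$. We compute $\Phi(A^+)$ in two ways, where
\[
  A^+=\begin{pmatrix}A&A_{*,j}\\A_{p,*}&A_{p,j}\end{pmatrix}.
\]

Rows $p$ and $n+1$ of $A^+$ agree, and so do columns $j$ and $n+1$. Hence
the involution $\pi\mapsto(j,\,n{+}1)\circ\pi\circ(p,\,n{+}1)$ of $S_{n+1}$
preserves monomials as well as parity. In $\Phi(A^+)$, everything cancels
except its fixed points, which are the permutations that send $\{p,n+1\}$
onto $\{j,n+1\}$. Each bijection from $[n]\setminus\{p\}$ to
$[n]\setminus\{j\}$ extends to two such permutations. Exactly one is odd,
and its two additional factors both equal $A_{p,j}$. By~\eqref{eq:cramer},
\[
  \Phi(A^+)=A_{p,j}^2\,\Delta B_{j,p}=\Delta C_{p,j}.
\]

For the second count, the odd permutations that fix $n+1$ contribute
$A_{p,j}\Phi(A)$. Any other odd permutation maps $q\mapsto n+1\mapsto k$ for
unique $q,k\in[n]$, possibly equal, and these two steps have weight
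$A_{q,j}A_{p,k}$. For fixed $q$ and $k$, removing $n+1$ from its cycle is a
bijection onto the \emph{even} $\sigma\in S_n$ with $\sigma(q)=k$. The sum
of $\prod_{h\ne q}A_{h,\sigma(h)}$ over all $\sigma$ with $\sigma(q)=k$ is
$\Delta B_{k,q}$, and the odd ones account for $G(A)_{k,q}$. Therefore
\[
  \Phi(A^+)=A_{p,j}\Phi(A)
    +\sum_{k,q}A_{p,k}\bigl(\Delta B+G(A)\bigr)_{k,q}A_{q,j}.
\]

Together, the two counts say that
$\Delta C=\Phi(A)A+A(\Delta B+G(A))A$. Multiplying by $B$ on both sides
proves the lemma.
\end{proof}

\subsection{One Formula for All Ranks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the factorization~\eqref{eq:normal-form}, the scalar
$c=\det P\det Q$, and the matrices
\[
  X=P\begin{pmatrix}I_r&0\\0&zI_{n-r}\end{pmatrix}Q,
  \qquad
  Y=Q^{-1}\begin{pmatrix}I_r&0\\0&z^{-1}I_{n-r}\end{pmatrix}P^{-1}.
\]
Over the field $\F(z)$ we have $Y=X^{-1}$ and $\det X=cz^{n-r}$. With
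$h=H(X,Y)$, Lemmas~\ref{lem:inversions} and~\ref{lem:gradient} give
\[
  \Phi(X)=cz^{n-r}h,\qquad G(X)=cz^{n-r}\bigl(hY+\Gamma(X)\bigr).
\]
The matrix $X$ is polynomial in $z$ and equals $A$ at $z=0$. So the left
sides are polynomials in $z$ with constant terms $\Phi(A)$ and $G(A)$, and
\begin{equation}
  \Phi(A)=c\,[z^{r-n}]\,h,
  \qquad
  G(A)=c\,[z^{r-n}]\bigl(hY+\Gamma(X)\bigr).
  \label{eq:answer}
\end{equation}

Forming $c$, $X$, and $Y$ costs $O(n^\omega)$ operations in $\F$. The
entries of $X$ lie in $\F+\F z$ and those of $Y$ in $\F+\F z^{-1}$, so
Lemma~\ref{lem:halving} yields $h$ within the same bound. Finally,
by~\eqref{eq:Gamma}, $hY+\Gamma(X)$ takes two matrix products and $O(n^2)$
operations on entries, with all exponents in $[-3,2]$. Thus
\eqref{eq:answer} is evaluated deterministically in $O(n^\omega)$ operations
in $\F$. Since $z$ stays formal, the algorithm works over fields of any
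size, including $\F_2$.
\end{proof}

\section{Shortest Even Cycles from a Matrix Inverse}
\label{sec:cycles}

As in~\cite{CCL+26}, the graph $D$ has vertex set $[n]$ and no loops or
parallel arcs, and cycles are simple. We take $\F=\F_{2^d}$ with
$d=6\lceil\log_2n\rceil$. Constructing this field and performing an
operation in it take time polynomial in $\log n$~\cite{Sho90,vzGG13}. Each
arc receives an independent uniform weight from $\F$.

Let $D'$ be a spanning subgraph of $D$ with weighted adjacency matrix $W$,
and set $A=I+zW$. Then $B=A^{-1}$ and $\Delta=\det A$ are power series in
$z$ with constant terms $I$ and $1$. For an arc $e=(u,v)$ of $D'$, put
\[
  \gamma_e=A_{u,v}\,\Gamma(A)_{v,u}.
\]
Let $c_e$ be the sum, over the $\ell$-cycles of $D'$ through $e$, of the
product of their arc weights. The length $\ell$ always refers to the
original graph $D$.

\begin{lemma}
\label{lem:lowest}
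For every arc $e$ of $D'$, we have
$\gamma_e\equiv c_ez^\ell\pmod{z^{\ell+1}}$.
\end{lemma}

\begin{proof}
An odd permutation has an even cycle, and each vertex it moves contributes a
factor $z$. Its monomial, if nonzero, therefore has degree at least $\ell$,
with equality exactly when the permutation is an $\ell$-cycle of $D'$ that
fixes all other vertices. In particular, $z^\ell$ divides $\Phi(A)$. The
product $A_{u,v}G(A)_{v,u}$ sums the monomials of the odd permutations with
$\pi(u)=v$, so it is congruent to $c_ez^\ell$. By Lemma~\ref{lem:gradient},
\[
  \Delta\gamma_e=A_{u,v}G(A)_{v,u}+A_{u,v}\Phi(A)B_{v,u}.
\]
The last term is divisible by $z^{\ell+1}$ because $z$ divides $A_{u,v}$.
The claim follows since $\Delta\equiv1\pmod z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}(a)]
Take $D'=D$. For $t=0,1,\ldots,n$ in turn, compute the coefficients of $z^t$
in $B$, $C$, $BC$, and $BCB$. Each entry of $C$ is a monomial times an entry
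of $B$, and
\[
  B=I+zWB,\qquad BC=C+zW(BC),\qquad BCB=BC+z(BCB)W.
\]
Hence each degree costs three matrix products over $\F$ and $O(n^2)$ other
operations. Stop at the first $t$ for which some $[z^t]\gamma_e$ is nonzero,
and return $t$ and all such arcs $e$. If there is no such $t$, report that
no even cycle was found.

If $e$ lies on no $\ell$-cycle, then $c_e=0$. Otherwise, $c_e$ is the value
of a nonzero polynomial of degree $\ell$ at the random weights, because
different cycles give different monomials. By the Schwartz--Zippel
lemma~\cite{Sch80,Zip79}, it vanishes with probability at most
$\ell/|\F|\le n^{-5}$. So with probability at least $1-n^{-3}$, we have
$c_e\ne0$ for every arc on an $\ell$-cycle. In that event,
Lemma~\ref{lem:lowest} shows that the algorithm stops at $t=\ell$ with the
correct arcs, after $O(n^\omega\ell)$ field operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}(b)]
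Assume that part~(a) succeeded. Start with $D'=D$ and an arc $e_1$ with
$c_{e_1}\ne0$. For $a=1,\ldots,\ell-1$, let $v$ be the head of $e_a$, and
delete from $D'$ all other arcs entering $v$. No cycle through $e_a$ is
lost, so $c_{e_a}$ stays nonzero. Every cycle through $v$ now uses $e_a$ and
exactly one arc leaving $v$. Hence, in the new graph,
\[
  c_{e_a}=\sum_{f\text{ leaves }v}c_f,
\]
and we can choose an arc $e_{a+1}$ leaving $v$ with $c_{e_{a+1}}\ne0$.

At the end, $c_{e_\ell}\ne0$, so the final graph has an $\ell$-cycle $Z$
through $e_\ell$. If $Z$ contains $e_{a+1}$, it contains $e_a$, because no
other arc enters the tail of $e_{a+1}$. Thus $e_1,\ldots,e_\ell$ is a walk
of $\ell$ arcs along $Z$, and it traverses $Z$ exactly once.

To make these choices, we maintain $A$ and $B$ over $\F[z]/(z^{\ell+1})$,
starting from the values found in part~(a). Ring operations, including
inversion of units, take time $\softO(\ell)$~\cite{CK91,vzGG13}, where
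$\softO$ also hides factors polynomial in $\log n$. A deletion step adds a
vector $x$ divisible by $z$ to column $v$ of $A$. With $y=Bx$, the element
$1+y_v$ is a unit, and the Sherman--Morrison formula gives the new inverse
as $B+(1+y_v)^{-1}yB_{v,*}$. We then recompute $C$ entrywise and form
\[
  \Gamma(A)_{*,v}=B_{*,v}+B(CB_{*,v}).
\]
By Lemma~\ref{lem:lowest}, this column determines $c_f$ for every arc $f$
leaving $v$. Each step uses $O(n^2)$ ring operations, so all steps together
take time $\softO(n^2\ell^2)$.

The algorithm uses the length $t\le n$ returned by part~(a) in place of
$\ell$, and halts if no choice is available. Hence, even for unlucky
weights, the two parts take time $\softO(n^{\omega+1})$ and $\softO(n^4)$.
\end{proof}

\end{document}
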